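\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PRM}{{\mathrm{PRM}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\bc}{{\mathbf{c}}}

\begin{document}

\title{A Short Proof of the Parameters of a Class of Constacyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Ding and Wang introduced constacyclic codes $\C(q,m,r,\ell)$ of length $(q^m-1)/r$, described them as evaluation codes, bounded their minimum distance and related them to the projective Reed-Muller codes. Yang and Zhang later determined the minimum distance in the remaining cases, using the classification of the minimum weight codewords and the second weight of the generalized Reed-Muller codes. In this paper, these results are proved from scratch and without those two theorems. The main step is to count the nonzeros of a polynomial on the cosets of a maximal subspace on which it vanishes. Only linear algebra and elementary facts about polynomials over finite fields are needed.
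\end{abstract}

\section{Introduction and motivations}

\subsection{Constacyclic codes and Reed-Muller codes}

Let $q$ be a prime power and let $\lambda\in\gf(q)^*$. A linear code of length $n$ over $\gf(q)$ is called \emph{$\lambda$-constacyclic} when it is closed under the shift $(c_0,\ldots,c_{n-1})\mapsto(\lambda c_{n-1},c_0,\ldots,c_{n-2})$. Such a code is specified by the zeros of a divisor of $x^n-\lambda$. The zeros give its dimension, but usually give only bounds on its minimum distance.

Sun, Ding and Wang \cite{SDW} constructed two classes of constacyclic codes of length $(q^m-1)/r$, where $m\ge2$ and $r\ge 2$ divides $q-1$. Their central results concern the second class $\C(q,m,r,\ell)$, an analogue of the punctured generalized Reed-Muller codes. Its distinct nonzero members are indexed by
\begin{equation}\label{eq-ell}
\ell=(q-1)a+b<(q-1)m-1,\qquad a\ge 0,\quad 0\le b\le q-2,\quad b\equiv r-1 \pmod r .
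\end{equation}
They proved the following, where the numbering is that of the arXiv version.
\begin{itemize}
\item[(A)] $\C(q,m,r,\ell)$ is obtained by evaluating a space of polynomials in $m$ variables, and its dimension is given by an explicit sum \cite[Theorems 34 and 38]{SDW}.
\item[(B)] Its minimum distance $d$ satisfies the bounds \cite[Theorems 39 and 47]{SDW}
\begin{gather}
\frac{(q-b)q^{m-a-1}-2}{r}+1\le d\le \frac{(q-b+r-2)q^{m-a-1}}{r},\label{eq-B1}\\
d\le \frac{(q-1)(q-b+1)q^{m-a-2}}{r}\quad\text{if } a\le m-2.\label{eq-B2}
\end{gather}
\item[(C)] If $a\le m-2$, it has a constacyclic subcode built from the projective Reed-Muller code $\PRM(q,m,\ell)$, and for $r=q-1$ it is scalar-equivalent to $\PRM(q,m,\ell)$ \cite[Theorems 44 and 46]{SDW}.
\end{itemize}
The value of $d$ for $2<r<q-1$ was left as Open Problem 51 of \cite{SDW}. Yang and Zhang \cite{YZ} solved it by showing that (\ref{eq-B2}) is an equality for these $r$.

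\subsection{Motivations and objectives}

The known proofs rest on substantial earlier results. In \cite{SDW}, the proofs of (B) and (C) use the BCH bound and the parameters of the projective Reed-Muller codes \cite{Serre,Sorensen}; see also \cite{GL}. The proof in \cite{YZ} starts from (A) and adds two theorems on generalized Reed-Muller codes:
\begin{itemize}
\item the classification of the minimum weight codewords \cite{DGM}, which is used to exclude the minimum weight;
\item the determination of the second weight \cite{Erickson,Geil,Rolland,Bruen}, which is used to exclude all weights between the minimum weight and the claimed one.
\end{itemize}
Our objective is to prove (A), (B), (C) and the exact value of $d$ without assuming any of these results. The statements are due to \cite{SDW} and \cite{YZ}. Our contribution is the proof, and mainly the direct proof of Theorem \ref{thm-key}, which replaces the two theorems above and the projective bound.

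Several ingredients come from earlier work. Yang and Zhang observed that a $\lambda$-invariant set of parallel hyperplanes, one of which contains the origin, has size $1$ modulo $r$, where $r$ is the order of $\lambda$. They applied this to the classified minimum weight codewords, whereas we apply it to every codeword. Maximal subspaces of a projective hypersurface were used to bound its number of points by Thas \cite{Thas} and by Homma and Kim \cite{HK}. Slicing by parallel hyperplanes is a standard method for low weight codewords \cite{Erickson,Leducq}. The codewords attaining the bounds are those of \cite{SDW,Sorensen,YZ}.

\subsection{The organisation of this paper}

Section \ref{sec-prel} fixes notation and proves two classical facts on polynomial functions. Section \ref{sec-key} gives a general lower bound on the weight of a function with an invariant zero set. Section \ref{sec-codes} derives the parameters of $\C(q,m,r,\ell)$, and Section \ref{sec-end} contains concluding remarks.

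\section{Preliminaries}\label{sec-prel}

\subsection{Some basic notation}

The following notation is used in all sections.
\begin{itemize}
\item $m\ge2$, and $r\ge2$ is a divisor of $q-1$. We put $N=q^m-1$ and $n=N/r$.
\item $\beta$ is a primitive element of $\gf(q^m)$, and $\lambda=\beta^n$. Thus $\lambda\in\gf(q)^*$ has order $r$.
\item $V$ is $\gf(q^m)$ viewed as a vector space over $\gf(q)$, and $x_1,\ldots,x_m$ are the coordinates with respect to the basis $1,\beta,\ldots,\beta^{m-1}$.
\item $\wt(f)$ is the number of nonzero values of a function or a vector $f$.
\item $\wt_q(j)$ is the sum of the base $q$ digits of $j$. For $0\le j\le N$ we have $\wt_q(N-j)=(q-1)m-\wt_q(j)$.
\end{itemize}

\subsection{The degree of a function and the $q$-weight}

A polynomial is \emph{reduced} if it has degree less than $q$ in each variable. Every function from $\gf(q)^k$ to $\gf(q)$, or to an extension field, is given by a unique reduced polynomial. The total degree of this polynomial is the \emph{degree} of the function. Replacing $x_i^q$ by $x_i$ lowers the degree of a monomial by $q-1$, so a linear substitution never raises the degree of a function.

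A function $f:V\to\gf(q)$ also has a unique expression
\begin{equation}\label{eq-uni}
f(x)=\sum_{j=0}^{N}\alpha_jx^j,\qquad \alpha_j\in\gf(q^m).
\end{equation}
The next lemma, which goes back to \cite{KLP,DGM}, compares the two expressions.

\begin{lemma}\label{lem-deg}
Let $\ell\ge0$. Then $\deg f\le \ell$ if and only if $\alpha_j=0$ for all $j$ with $\wt_q(j)>\ell$.
\end{lemma}

\begin{proof}
The $\gf(q)$-linear maps $V\to V$ form an $m$-dimensional space over $\gf(q^m)$. Both $x_1,\ldots,x_m$ and $x,x^q,\ldots,x^{q^{m-1}}$ are bases of it. Hence the products of at most $\ell$ factors from either list span the same space $P$ over $\gf(q^m)$. In each list, the $q$-th power of a member is again a member, so it suffices to take products in which no factor occurs $q$ times. Thus $P$ is spanned by the reduced monomials of degree at most $\ell$, and also by the $x^j$ with $0\le j\le N$ and $\wt_q(j)\le \ell$. By uniqueness of the two expressions, each condition in the lemma says that $f\in P$.
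\end{proof}

\subsection{The Reed-Muller bound}

For an integer $s=(q-1)u+v$ with $u\in\mathbb{Z}$ and $0\le v\le q-2$, put
$$\delta(s)=(q-v)q^{-u-1}.$$
Note that $\delta(s)\le1$ for $s\ge0$.

\begin{lemma}\label{lem-num}
Let $\ell=(q-1)a+b$ with $0\le b\le q-2$, and let $0\le z\le q-1$.
\begin{enumerate}
\item We have $(q-z)\delta(\ell-z)\ge q\delta(\ell)$.
\item If $b\ge1$ and $z\notin\{0,b,q-1\}$, then $(q-z)\delta(\ell-z)\ge(q-1)\delta(\ell-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $q^{a+1}\delta(\ell-z)$ is $q-b+z$ if $z\le b$, and is $q(z-b+1)$ if $z>b$. Hence
$$
q^{a+1}(q-z)\delta(\ell-z)=q(q-b)+E(z),\qquad
E(z)=\begin{cases} z(b-z)&\text{if } z\le b,\\ q(z-b)(q-1-z)&\text{if } z>b.\end{cases}
$$
The first claim is $E(z)\ge 0=E(0)$. The second is $E(z)\ge b-1=E(1)$, which holds both for $0<z<b$ and for $b<z<q-1$.
\end{proof}

The outer inequality in the next lemma is the classical bound of Kasami, Lin and Peterson \cite{KLP}. We shall also need the middle term.

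\begin{lemma}\label{lem-slice}
Let $k\ge0$ and let $f(y,t)$ be a nonzero function on $\gf(q)^k\times\gf(q)$ of degree at most $\ell$. Let $z$ be the number of $t\in\gf(q)$ for which $f(\cdot,t)$ is the zero function. Then
$$\wt(f)\ge(q-z)q^k\delta(\ell-z)\ge q^{k+1}\delta(\ell).$$
\end{lemma}

\begin{proof}
Write the reduced polynomial of $f$ as $\sum_\mu p_\mu(t)\mu(y)$, where the $\mu$ are distinct monomials and $p_\mu\ne0$. If $f(\cdot,t)$ is zero, then $t$ is a root of every $p_\mu$. Hence $\deg p_\mu\ge z$ and $\deg\mu\le\ell-z$. So each of the $q-z$ nonzero functions $f(\cdot,t)$ has degree at most $\ell-z$. Each of them has weight at least $q^k\delta(\ell-z)$: this is clear for $k=0$, and follows by induction for $k\ge1$. The first inequality follows. Since $z\le q-1$, the second is Lemma \ref{lem-num}(1).
\end{proof}

\subsection{The projective Reed-Muller codes}

The code $\PRM(q,m,\ell)$ is obtained by evaluating the homogeneous polynomials of degree $\ell$ in $m$ variables at one representative of each point of $\PG(m-1,\gf(q))$. Changing the representatives multiplies the coordinates by nonzero constants, and the resulting codes are called \emph{scalar-equivalent}. No result about these codes is assumed below.

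\section{A general lower bound for functions with an invariant zero set}\label{sec-key}

\begin{theorem}\label{thm-key}
Let $\ell=(q-1)a+b$, where $1\le b\le q-2$ and $b\not\equiv1\pmod r$. Let $f:V\to\gf(q)$ be a nonzero function of degree at most $\ell$ whose zero set contains $0$ and is closed under multiplication by $\lambda$. Then
$$\wt(f)\ge(q-1)(q-b+1)q^{m-a-2}.$$
\end{theorem}

\begin{proof}
Let $K$ be a maximal linear subspace of $V$ on which $f$ vanishes, and put $k=\dim K$. Such a subspace exists as $f(0)=0$, and $k\le m-1$ as $f\ne0$.

Take any $w\notin K$ and put $U=K+\gf(q)w$. By maximality, $f$ is not zero on $U$. The set
$$Z=\{t\in\gf(q): f \text{ vanishes on } K+tw\}$$
contains $0$ and is closed under multiplication by $\lambda$. Hence $z=|Z|\equiv1\pmod r$, and so $z\notin\{0,b,q-1\}$. Apply Lemma \ref{lem-slice} to the function $f(y+tw)$ on $K\times\gf(q)$, and then apply Lemma \ref{lem-num}(2). The number of nonzeros of $f$ in $U\setminus K$ is at least
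$$(q-z)q^k\delta(\ell-z)\ge(q-1)q^k\delta(\ell-1)=|U\setminus K|\,\delta(\ell-1).$$
The distinct sets $U\setminus K$ partition $V\setminus K$. Therefore
$$\wt(f)\ge(q^m-q^k)\,\delta(\ell-1)\ge(q-1)q^{m-1}\cdot(q-b+1)q^{-a-1}.\qedhere$$
\end{proof}

\section{The constacyclic codes $\C(q,m,r,\ell)$}\label{sec-codes}

\subsection{Definition and evaluation form of the codes}

For $0\le \ell<(q-1)m-1$, put
$$D=\{i: 0<i<N,\ i\equiv1\ (\mathrm{mod}\ r),\ \wt_q(i)<(q-1)m-\ell\}.$$
Following \cite{SDW}, $\C(q,m,r,\ell)$ is the $\lambda$-constacyclic code of length $n$ over $\gf(q)$ with generator polynomial $\prod_{i\in D}(x-\beta^i)$. It consists of the vectors $(c_0,\ldots,c_{n-1})$ with $\sum_t c_t\beta^{it}=0$ for all $i\in D$.

Let $\F$ be the space of functions $f:V\to\gf(q)$ with $f(\lambda x)=\lambda^{-1}f(x)$ for all $x$. Such a function vanishes at $0$. The elements $1,\beta,\ldots,\beta^{n-1}$ represent the orbits of $\langle\lambda\rangle$ on $V\setminus\{0\}$. Hence
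$$f\mapsto\bc_f=(f(1),f(\beta),\ldots,f(\beta^{n-1}))$$
is a linear bijection from $\F$ to $\gf(q)^n$, and
\begin{equation}\label{eq-wt}
\wt(f)=r\cdot\wt(\bc_f).
\end{equation}
By uniqueness of reduced polynomials, $\F$ is spanned by the reduced monomials of degree congruent to $r-1$ modulo $r$. Let $M=\{f\in\F:\deg f\le\ell\}$.

\begin{theorem}\label{thm-eval}
We have $\C(q,m,r,\ell)=\{\bc_f:f\in M\}$.
\end{theorem}

\begin{proof}
Write $f\in\F$ as in (\ref{eq-uni}). The relation $f(\lambda x)=\lambda^{-1}f(x)$ forces $\alpha_j=0$ unless $j=N-i$ with $0<i<N$ and $i\equiv1\pmod r$. For such an $i$, the function $f(x)x^i$ is constant on the orbits of $\langle\lambda\rangle$. The sum $\sum_{x\ne0}x^e$ is $-1$ if $N\mid e$ and is $0$ otherwise, so
$$r\sum_{t=0}^{n-1}f(\beta^t)\beta^{it}=\sum_{x\ne0}f(x)x^i=-\alpha_{N-i}.$$
Here $r\neq 0$ in $\gf(q)$, and $i\in D$ if and only if $\wt_q(N-i)>\ell$. Thus $\bc_f$ is a codeword if and only if $\alpha_j=0$ whenever $\wt_q(j)>\ell$. By Lemma \ref{lem-deg}, this means that $\deg f\le\ell$.
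\end{proof}

In particular, the code is zero for $\ell<r-1$, and otherwise does not change when $\ell$ is rounded down to an integer congruent to $r-1$ modulo $r$. From now on $\ell$ is as in (\ref{eq-ell}), so that $b\ge1$ and $a\le m-1$.

\subsection{The parameters of the codes}

The number of reduced monomials of degree $s$ is the coefficient of $T^s$ in $(1-T^q)^m(1-T)^{-m}$, namely
$$\nu(s)=\sum_{j=0}^m(-1)^j\binom mj\binom{s-jq+m-1}{s-jq},$$
where a binomial coefficient with negative lower entry is zero. The main theorem is the following.

\begin{theorem}\label{thm-main}
Let $\ell$ be as in (\ref{eq-ell}). The dimension of $\C(q,m,r,\ell)$ is the sum of $\nu(s)$ over $0<s\le\ell$ with $s\equiv r-1\pmod r$. Its minimum distance $d$ satisfies (\ref{eq-B1}) and (\ref{eq-B2}), and
$$
d=\begin{cases}
\dfrac{(q-b+r-2)q^{m-a-1}}{r}&\text{if } r=2 \text{ or } a=m-1,\\[3mm]
\dfrac{(q-1)(q-b+1)q^{m-a-2}}{r}&\text{if } r\ge3 \text{ and } a\le m-2.
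\end{cases}
$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm-eval}, the dimension is the number of reduced monomials in $M$. By (\ref{eq-wt}), $rd$ is the least weight of a nonzero $f\in M$.

We first give the upper bounds. Put $h=(b-r+1)/r$, which is less than $(q-1)/r$. Choose distinct nonzero $r$-th powers $\gamma_1,\ldots,\gamma_h$ and distinct elements $\theta_1,\ldots,\theta_{b-1}$ in $\gf(q)$. Define
\begin{align*}
f_1&=\prod_{i=1}^a(1-x_i^{q-1})\cdot x_{a+1}^{r-1}\prod_{j=1}^h(x_{a+1}^r-\gamma_j),\\
f_2&=\prod_{i=1}^a(1-x_i^{q-1})\cdot x_{a+1}\prod_{j=1}^{b-1}(x_{a+2}-\theta_jx_{a+1})\qquad(\text{if } a\le m-2).
\end{align*}
Both lie in $M$, and both vanish unless $x_1=\cdots=x_a=0$. For $f_1\neq 0$, the coordinate $x_{a+1}$ must also avoid $1+rh=b-r+2$ values. For $f_2\ne0$, there are $q-1$ choices of $x_{a+1}$ and then $q-b+1$ choices of $x_{a+2}$. Hence
$$\wt(f_1)=(q-b+r-2)q^{m-a-1},\qquad \wt(f_2)=(q-1)(q-b+1)q^{m-a-2}.$$
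These are the upper bounds in (\ref{eq-B1}) and (\ref{eq-B2}).

By Lemma \ref{lem-slice}, $rd\ge(q-b)q^{m-a-1}$. The right side is congruent to $2$ modulo $r$, so
$$rd\ge(q-b)q^{m-a-1}+r-2.$$
This is the lower bound in (\ref{eq-B1}), and it equals $\wt(f_1)$ if $r=2$ or $a=m-1$. In the remaining case $r\ge3$, so $b\equiv-1\not\equiv1\pmod r$, and Theorem \ref{thm-key} gives $rd\ge\wt(f_2)$.
\end{proof}

\begin{example}
Let $(q,m,r,\ell)=(7,2,3,5)$, so that $a=0$ and $b=5$. Theorem \ref{thm-main} gives the parameters $[16,9,6]$, while the lower bound in (\ref{eq-B1}) is $5$.
\end{example}

\subsection{The relation with the projective Reed-Muller codes}

Let $\widetilde M\subseteq M$ be the span of the reduced monomials whose degree is at most $\ell$ and is congruent to $\ell$ modulo $q-1$. Put $\overline n=N/(q-1)$ and
$$\widetilde\C=\{\bc_f:f\in\widetilde M\},\qquad
\overline\C=\{(f(1),f(\beta),\ldots,f(\beta^{\overline n-1})):f\in\widetilde M\}.$$

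\begin{theorem}\label{thm-prm}
Let $\ell$ be as in (\ref{eq-ell}) with $a\le m-2$. Then the following hold.
\begin{enumerate}
\item $\overline\C$ is scalar-equivalent to $\PRM(q,m,\ell)$, and $\widetilde\C$ is a $\lambda$-constacyclic subcode of $\C(q,m,r,\ell)$. If $r=q-1$, then $\overline\C=\widetilde\C=\C(q,m,r,\ell)$.
\item The dimension of both codes is the sum of $\nu(s)$ over $0<s\le\ell$ with $s\equiv\ell\pmod{q-1}$. The minimum distance of $\overline\C$ is $(q-b+1)q^{m-a-2}$, and that of $\widetilde\C$ is $(q-1)/r$ times as large.
\end{enumerate}
\end{theorem}

\begin{proof}
1. A monomial of degree $\ell$ reduces to an element of $\widetilde M$. Conversely, a monomial of $\widetilde M$ has degree $\ell-j(q-1)\ge b\ge1$, so it contains some variable $x_i$. Multiplying it by $x_i^{j(q-1)}$ gives a monomial of degree $\ell$ that defines the same function. Hence $\widetilde M$ consists of the functions given by homogeneous polynomials of degree $\ell$. The elements $1,\beta,\ldots,\beta^{\overline n-1}$ represent the points of $\PG(m-1,\gf(q))$, which proves the claim on $\overline\C$.

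It also follows that $\widetilde M$ is closed under the linear substitution $f(x)\mapsto f(\beta^{-1}x)$. This substitution acts on $\bc_f$ as the $\lambda$-constacyclic shift, because $f(\beta^{-1})=\lambda f(\beta^{n-1})$. If $r=q-1$, then $\widetilde M=M$ and $\overline n=n$.

2. Every $f\in\widetilde M$ satisfies $f(\gamma x)=\gamma^\ell f(x)$ for all $\gamma\in\gf(q)$. So its codewords in $\overline\C$ and $\widetilde\C$ have weights $\wt(f)/(q-1)$ and $\wt(f)/r$. In particular, both codes have dimension $\dim\widetilde M$. The function $f_2$ lies in $\widetilde M$, and it has the least nonzero weight there. Indeed, this follows from Lemma \ref{lem-slice} if $b=1$, and from Theorem \ref{thm-key} with $q-1$ in place of $r$ if $b\ge2$.
\end{proof}

\section{Summary and concluding remarks}\label{sec-end}

Theorems \ref{thm-eval}, \ref{thm-main} and \ref{thm-prm} contain the results (A), (B) and (C) of Sun, Ding and Wang for all admissible parameters, together with the distance formula of Yang and Zhang. The exact distance requires only the identity in Lemma \ref{lem-num}, the root count in Lemma \ref{lem-slice} and the partition in Theorem \ref{thm-key}.

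The second weight theorem is not needed because a congruence excludes the values $z=0$, $b$ and $q-1$. These are precisely the values for which Lemma \ref{lem-slice} gives nothing beyond the Reed-Muller bound. The first class of codes in \cite{SDW} is defined by the number of nonzero digits instead of the digit sum, and it is not treated here.

\end{document}
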